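\documentclass{amsart}
\usepackage{amssymb,amsmath}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}
\title[Complex points and Schur complements]
{Complex points of codimension 2 submanifolds and Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slapar's theorem that a small isotopy brings all complex points of a compact real codimension $2$ submanifold to one elliptic and one hyperbolic model. Canonical forms of matrices are replaced by a single deformation of constant determinant, which splits off one variable at a time. We also shorten the construction of $2$-strictly pseudoconvex tubular neighborhoods.
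\end{abstract}
\maketitle

\section{Introduction}

Let $(X,J)$ be a complex manifold of dimension $n+1$, and let $Y\subset X$ be a smooth compact submanifold without boundary, of real dimension $2n$. For $p\in Y$, the space $T_pY\cap JT_pY$ has complex dimension $n-1$ or $n$. In the first case $p$ is \emph{CR regular}, and in the second it is a \emph{complex point}. In a holomorphic chart, complex points occur where the Gauss map of $Y$ meets the Grassmannian of complex hyperplanes. A transverse intersection is called \emph{elliptic} if its sign is positive and \emph{hyperbolic} if its sign is negative. We recall in Section \ref{sec2} how the sign is computed.

For $n=1$, the two types go back to Bishop \cite{Bis}, and their cancellation in pairs is due to Eliashberg and Harlamov \cite{EH}; see also Forstneri\v c \cite{F1}. For $n=2$, Coffman \cite{C} classified the quadratic terms at complex points, and Slapar \cite{S1} used this list to show that only the type survives under isotopy. Slapar then proved the cancellation theorem \cite{S2} and the classification up to isotopy \cite{S3} in all dimensions. For the much finer biholomorphic classification we refer to \cite{SS} and to the survey \cite{GS}. Our aim is a simpler proof of the main result of \cite{S3}.

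\begin{theorem}[Slapar]\label{thm1}
Let $Y$ be a smooth compact real $2n$ dimensional submanifold of a complex $n+1$ dimensional manifold $X$. There is an arbitrarily $\cC^0$ small smooth isotopy after which $Y$ is given near each of its complex points, in local holomorphic coordinates, by one of the equations
\begin{itemize}
\item[i)] $w=|z_1|^2+|z_2|^2+\cdots+|z_n|^2$,
\item[ii)] $w=\bar z_1^2+|z_2|^2+\cdots+|z_n|^2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{models}
The proof allows any elliptic quadratic model in place of i) and any hyperbolic one in place of ii). It also shows that the isotopy can be taken $\cC^1$ small.
\end{remark}

As in \cite{S1,S3}, we first join the quadratic term to the model by a path, and then run through this path slowly as we approach the complex point. The difficulty lies in finding the path. In \cite{S3} this is done by normalizing a symmetric matrix, passing to the Hong--Horn canonical form under consimilarity \cite{HH}, perturbing away its Jordan blocks, and deforming each kind of remaining block separately. We use instead that \emph{every} real linear map $\C\to\C$ is the $\delb$-derivative of a quadratic form. This lets us shrink the mixed terms to zero while keeping a Schur complement fixed. No canonical forms and no h-principle are needed, and the only theorem quoted is Thom transversality.

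A smooth real function is \emph{$2$-strictly pseudoconvex} if its Levi form has at least two positive eigenvalues at every point. Following \cite{S3}, a smoothly bounded domain is given the same name if it has such a defining function near its boundary. A neighborhood of $Y$ is \emph{tubular} when it is diffeomorphic to the total space of the normal bundle. The second theorem of \cite{S3} also has a short proof.

\begin{theorem}[Slapar]\label{thm2}
Let $Y\subset X$ be as in Theorem \ref{thm1}, with $n\ge2$. An arbitrarily $\cC^0$ small smooth isotopy takes $Y$ to a submanifold with a basis of $2$-strictly pseudoconvex tubular neighborhoods.
\end{theorem}

The assumption $n\ge 2$ is implicit in \cite{S3} and cannot be dropped; see Remark \ref{surfaces}. As in \cite{S1,S3}, we choose models containing an antiholomorphic square. In place of the weighted Levi form estimates made there, we apply Forstneri\v c's argument for real surfaces \cite[proof of Theorem 2.2]{F2} on two dimensional complex slices.

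\section{On the quadratic term at a complex point}\label{sec2}

By a \emph{form} on $\C^n$ we mean a homogeneous polynomial of degree $2$ in $z,\bar z$ with complex coefficients. Near a complex point $p$, choose holomorphic coordinates $(z,w)\in\C^n\times\C$ with $p=0$ and $T_pY=\{w=0\}$. In the product of a small ball and a disc, $Y$ is a graph
\begin{equation}\label{graph}
w=f(z)=q(z)+r(z),\qquad r=O(|z|^3),\quad dr=O(|z|^2),
\end{equation}
where $q$ is a form. We regard $\delb f=(\del f/\del\bar z_1,\ldots,\del f/\del\bar z_n)$ as a map into $\C^n$. Its differential at $0$ is the $\R$-linear map
\[
L_q=\delb q\colon\C^n\to\C^n .
\]
All determinants of such maps are taken over $\R$. We call $q$ \emph{nondegenerate} if $\det L_q\neq0$.

The real $2n$-planes near $\{w=0\}$ are the graphs of the maps $v\mapsto \lambda^Tv+\mu^T\bar v$ with $\lambda,\mu\in\C^n$, and the complex ones are those with $\mu=0$. The Gauss map of (\ref{graph}) has $\mu=\delb f$. Hence the complex points are the zeros of $\delb f$, and the intersection at $p$ is transverse exactly when $q$ is nondegenerate. The point $p$ is elliptic if $\det L_q>0$ and hyperbolic if $\det L_q<0$. In the notation of \cite{S3}, where $q=\bar z^TAz+\Real(z^TBz)$ with $B=B^T$, we have
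\[
L_qz=Az+\bar B\bar z,\qquad
\det L_q=\det\begin{bmatrix}A&\bar B\\ B&\bar A\end{bmatrix}.
\]

We write $q\sim\tilde q$ if $q$ and $\tilde q$ are joined by a path of nondegenerate forms. These forms make up an open subset of a finite dimensional vector space. So the path can always be chosen smooth, and a small perturbation of $q$ does not change its class. If $q=a+c$, where $a$ and $c$ depend on complementary sets of variables, then $L_q=L_a\oplus L_c$, and the summands can be deformed separately.

\section{Schur complements}

In one variable, the general form is
\begin{equation}\label{one}
a(\zeta)=\alpha|\zeta|^2+\tfrac12\beta\bar\zeta^2+\gamma\zeta^2,
\qquad L_a\zeta=\alpha\zeta+\beta\bar\zeta,
\qquad \det L_a=|\alpha|^2-|\beta|^2 .
\end{equation}
In particular, every $\R$-linear map $\C\to\C$ equals $L_a$ for some form $a$.

\begin{proposition}\label{split}
Let $q$ be a nondegenerate form on $\C^n$, $n\ge2$, and let $z'=(z_2,\ldots,z_n)$. Then $q$ is equivalent under $\sim$ to the sum of a nondegenerate form in $z_1$ and a nondegenerate form in $z'$.
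\end{proposition}

\begin{proof}
Write $q=a(z_1)+b(z_1,z')+c(z')$, where $b$ consists of the mixed terms. With respect to $\C^n=\C\oplus\C^{n-1}$,
\[
L_b=\begin{bmatrix}0&P\\ Q&0\end{bmatrix},\qquad
L_q=\begin{bmatrix}L_a&P\\ Q&L_c\end{bmatrix}
\]
for some $\R$-linear maps $P$ and $Q$. Adding $\delta|z'|^2$ to $q$ replaces $L_c$ by $L_c+\delta I$, which is invertible for all small $\delta>0$. So we may assume that $L_c$ is invertible. By (\ref{one}) there is a form $g(z_1)$ with $L_g=PL_c^{-1}Q$. Put
\[
q_t=(a-g)+t^2g+tb+c,\qquad 0\le t\le1 .
\]
Then
\[
L_{q_t}=\begin{bmatrix}L_{a-g}+t^2PL_c^{-1}Q&tP\\ tQ&L_c\end{bmatrix}
=\begin{bmatrix}I&tPL_c^{-1}\\ 0&I\end{bmatrix}
\begin{bmatrix}L_{a-g}&0\\ tQ&L_c\end{bmatrix}.
\]
This is Schur's classical factorization, with the same complement $L_{a-g}$ for every $t$. Thus $\det L_{q_t}=\det L_{a-g}\det L_c$ does not depend on $t$. It is nonzero because $q_1=q$, and so $q\sim q_0=(a-g)+c$.
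\end{proof}

\section{Proofs of the main theorems}

\begin{proposition}\label{connected}
Two nondegenerate forms $q,\tilde q$ on $\C^n$ satisfy $q\sim\tilde q$ if and only if $\det L_q$ and $\det L_{\tilde q}$ have the same sign.
\end{proposition}

\begin{proof}
The sign is constant along a path of nondegenerate forms, and the forms in i) and ii) have determinants $1$ and $-4$. It is therefore enough to join every nondegenerate $q$ to one of these two.

By Proposition \ref{split} and induction, we may assume that $q=a_1(z_1)+\cdots+a_n(z_n)$. Write each summand as in (\ref{one}), so that $|\alpha|\ne|\beta|$. Shrink to zero both $\gamma$ and whichever of $\alpha,\beta$ has the smaller modulus, and then move the remaining coefficient within $\C\setminus\{0\}$. This gives $a_j\sim|z_j|^2$ or $a_j\sim\bar z_j^2$.

The antiholomorphic squares can be removed in pairs. To see this we use a variant of a path from \cite{S3},
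\[
h_t=(1-t)(\bar z_1^2+\bar z_2^2)+t(\bar z_1z_2-\bar z_2z_1),\qquad 0\le t\le 1.
\]
Since $z^T(L_{h_t}z)=2(1-t)|z|^2$ for $z\in\C^2$, the form $h_t$ is nondegenerate for $t<1$. At the end of the path, $h_1=\bar z^TRz$, where $R$ is a rotation by a right angle. For any $R\in SO(2)$, the form $\bar z^TRz$ has $L=R$ and is nondegenerate. Turning $R$ to the identity, we obtain
\[
\bar z_1^2+\bar z_2^2\sim|z_1|^2+|z_2|^2 .
\]

So we may assume that at most one summand is an antiholomorphic square $\bar z_j^2$. If there is one and $j\ne1$, we rotate the pair of variables $(z_1,z_j)$ continuously through a right angle. This preserves nondegeneracy, since $L_{q\circ R}=R^TL_qR$ for $R\in SO(n)$. We have arrived at i) or ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Thom's theorem \cite[Chapter 3]{H} says that the maps whose $1$-jet is transverse to a given submanifold of the jet space are $\cC^\infty$ dense. We apply it to the $1$-jets of immersions with complex image. After a $\cC^\infty$ small isotopy, all complex points of $Y$ are then elliptic or hyperbolic. They form a closed discrete set, so there are finitely many, and we can treat them in disjoint charts of the form (\ref{graph}).

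In such a chart, let $q_1$ be the model i) or ii) of the same type as $q$, or any other form of that type. Proposition \ref{connected} gives a smooth path $q_t$ of nondegenerate forms from $q_0=q$ to $q_1$. Let
\[
F(t,z)=q_t(z)+(1-t)r(z).
\]
The maps $L_{q_t}^{-1}$ are uniformly bounded. So there are $m,C>0$ such that, for all $t\in[0,1]$ and all small $z$,
\begin{equation}\label{bounds}
|\delb_zF|\ge m|z|,\qquad |d_zF|\le C|z|,\qquad |\del_tF|\le C|z|^2 .
\end{equation}

We now let $t$ depend slowly on $|z|$ as in \cite{S1}, but with the standard logarithmic cutoff. Fix a smooth $\chi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\varepsilon>0$, put
\[
\tau(z)=\chi\left(\frac{\log|z|}{\log\varepsilon}\right),\qquad \tau(0)=1 .
\]
This function is smooth, vanishes for $|z|\ge\varepsilon$, and equals $1$ for $|z|\le\varepsilon^2$. Its first derivatives satisfy $|\delb\tau|\le|d\tau|\le C'/(|z|\,|\log\varepsilon|)$, where $C'=\max|\chi'|$. Define
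\[
f_s(z)=F(s\tau(z),z),\qquad 0\le s\le1 .
\]
Then $f_0=f$, $f_s=f$ for $|z|\ge\varepsilon$, and $f_1=q_1$ for $|z|\le\varepsilon^2$. By (\ref{bounds}) and the chain rule, $f_s-f=O(\varepsilon^2)$ and $d(f_s-f)=O(\varepsilon)$, uniformly in $s$ and $z$. For small $\varepsilon$ the graphs of $f_s$ thus stay in the chart and define a $\cC^1$ small smooth isotopy of $Y$. Moreover,
\[
|\delb f_s|\ge|\delb_zF|-|\del_tF|\,|\delb\tau|
\ge\left(m-\frac{CC'}{|\log\varepsilon|}\right)|z|>0
\qquad\text{for } 0<|z|\le\varepsilon,
\]
once $\varepsilon$ is small enough. No new complex points appear, and near the origin the final submanifold is $w=q_1(z)$. This proves the theorem and Remark \ref{models}.
\end{proof}

For Theorem \ref{thm2}, the only local fact we need is the following.

\begin{lemma}\label{slice}
Let $c$ be a form in $z'=(z_2,\ldots,z_n)$ and let $\eta>0$. The function $|w-\bar z_1^2-c(z')|^2+\eta|z_1|^2$ is $2$-strictly pseudoconvex on $\C^{n+1}$.
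\end{lemma}

\begin{proof}
On a slice $z'=\mathrm{const}$, take $z_1$ and $u=w-c(z')$ as holomorphic coordinates. The function becomes
\[
|u|^2+\eta|z_1|^2+|z_1|^4-2\Real(uz_1^2).
\]
The last term is pluriharmonic, so the Levi form is positive definite on the slice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $n\ge2$, both types have a model $w=\bar z_1^2+c(z')$. We take $c=|z'|^2$ in the hyperbolic case and $c=\bar z_2^2+|z_3|^2+\cdots+|z_n|^2$ in the elliptic case. By Remark \ref{models}, we may assume that $Y$ is given by these models in disjoint charts around its complex points. Let $0\le\theta\le1$ be a smooth function, compactly supported in these charts and equal to $1$ on an open neighborhood $U$ of the complex points. Using any Riemannian metric on $X$, define near $Y$ the smooth functions
\[
\rho=\theta\,|w-\bar z_1^2-c(z')|^2+(1-\theta)\dist(\cdot,Y)^2,
\qquad \sigma=\theta\,|z_1|^2 .
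\]

The two functions patched in $\rho$ vanish on $Y$ together with their differentials. At $y\in Y$ their real Hessians are semipositive with kernel $T_yY$. The Hessian $H$ of $\rho$ at $y$ is a convex combination of the two, so it has the same property. The Levi form of $\rho$ at $y$ is a positive multiple of $H(v,v)+H(Jv,Jv)$. It is therefore semipositive with kernel $T_yY\cap JT_yY$, and has two positive eigenvalues if $y$ is CR regular. Hence $Y\subset U\cup V$, where $V$ is the open set on which $\rho$ is $2$-strictly pseudoconvex.

Let $N\subset U\cup V$ be an arbitrarily thin compact neighborhood of $Y$, identified with a closed disc bundle in the normal bundle. Since $H$ is positive in normal directions, Taylor's formula shows that $\rho$ has positive radial derivative on $N\setminus Y$ if $N$ is thin enough. Fix $0<\varepsilon<\min_{\del N}\rho$, and for small $\eta>0$ let
\[
\phi=\rho+\eta\sigma,\qquad \Omega=\{x\in N;\ \phi(x)<\varepsilon\}.
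\]
The function $\phi$ is $2$-strictly pseudoconvex on all of $N$. On $N\cap U$ this is Lemma \ref{slice}, and on the compact set $N\setminus U\subset V$ it holds because $\eta$ is small.

It remains to see that $\Omega$ is tubular. For small $\eta$, we have $\phi<\varepsilon$ on $N\cap\{\rho\le\varepsilon/2\}$, and the radial derivative of $\phi$ is positive on the compact set $N\cap\{\rho\ge\varepsilon/2\}$. Also $\phi>\varepsilon$ on $\del N$. So every radius of $N$ meets $\{\phi=\varepsilon\}$ exactly once, and transversely. Thus $\Omega$ is a smoothly bounded neighborhood of $Y$ with defining function $\phi-\varepsilon$, and radial rescaling identifies it with the normal bundle. Since $N$ was arbitrarily thin, such domains form a neighborhood basis.
\end{proof}

\begin{remark}\label{surfaces}
Theorem \ref{thm2} fails for $n=1$. A $2$-strictly pseudoconvex tubular neighborhood of a two-sphere in $\C^2$ would be a Stein domain in which that sphere is homologically nontrivial. By a theorem of Nemirovski \cite[Theorem 15]{N}, every smoothly embedded two-sphere in a Stein domain in $\C^2$ is null-homologous in that domain.
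\end{remark}

\end{document}
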